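\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{sub}{\refstepcounter{lemma}\par\medskip\noindent
  {\bf\thelemma}\ }{\par\medskip}
\newenvironment{proof}{\par\noindent Proof:\quad}{\hfill$\Box$\par\medskip}

\title{\Large\bf A Short Computation of the Tangent Space at a\\
Special Symplectic Instanton Bundle on $\PP_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

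\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Instanton bundles of rank $2n$ on $\PP_{2n+1}$ were introduced in \cite{OS},
and the special ones were classified in \cite{ST}. A special symplectic
instanton bundle $\cE$ with $c_2=k$ is stable by \cite{AO1}. It therefore
defines a point of the moduli space $MI_{2n+1}(k)$, with tangent space
$\Ext^1(\cE,\cE)$ and with obstructions in $\Ext^2(\cE,\cE)$. Writing
$\PP_{2n+1}=\PP(U\otimes S^nU)$ with $\dim U=2$, Ottaviani and Trautmann
\cite{OT} found the $SL(2)$--isomorphism
\[
  \Ext^2(\cE,\cE)^\vee\cong S^{k-3}U\otimes S^{k-3}U\otimes
  S^2(U\otimes S^{n-2}U),
\]
which for $k\ge2$ leads to
\[
  \dim\Ext^1(\cE,\cE)=4k(3n-1)+(2n-5)(2n-1).
\]
Their proof identifies $\Ext^2(\cE,\cE)^\vee$ with the kernel of an explicit
operator by means of diagrams of cup products. The kernel is then determined
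by a lexicographic elimination in monomial bases, with four types of leading
coefficient. The later computation of $H^2S^2\cE$ in \cite{D} uses this result
as an input.

The purpose of this note is to derive the theorem from unique factorization.
The elements of $\Ext^2(\cE,\cE)^\vee$ are $2\times2$ matrices of forms in
four points $x,y,x',y'$ of $\PP_1$. They are characterized by two properties:
they vanish for $x=y$ and for $x'=y'$, and exchanging $y$ with $y'$ transposes
them. So they vanish for $x=y'$ and for $x'=y$ as well. Division by the
equations of these four diagonals lowers each degree by $2$, and this division
is the isomorphism above.

The only result on instanton bundles that the proof quotes is the existence of
their linear monad. Reading off the obstruction space from the square of this
monad is a known method, see \cite{KO} and \cite{CTT} for $\PP_3$ and compare
\cite{AO2}. Treating Clebsch--Gordan maps as multiplications by brackets is
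classical invariant theory. The new step, as far as I know, is the
divisibility argument of Proposition \ref{3.1}, which follows the pattern of
the usual evaluation of the Vandermonde determinant.

\section*{Notation}

\begin{itemize}
\item The field $K$ is algebraically closed of characteristic $0$, and
$n,k\ge1$.

\item $U$ is a vector space with basis $s,t$. We put $S_m=S^mU$ and
$V_m=U\otimes S_m$. Both are zero for $m<0$.

\item $V=V_n$, and $\PP=\PP_{2n+1}$ is the space of lines in $V$, so that
$H^0\cO(d)=S^dV^\vee$. Global sections on $\PP$ are also denoted by $\Gamma$.

\item A tensor product of spaces $S_m$ is viewed as a space of
multihomogeneous forms, with one pair of variables replacing $s,t$ in each
factor. Thus $S_p\otimes S_q$ consists of the forms of bidegree $(p,q)$ in
$x=(x_1,x_2)$ and $y=(y_1,y_2)$, and $S_p\otimes V_q$ consists of the forms of
this bidegree with values in $U$.

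\item The bracket $[xy]=x_1y_2-x_2y_1$ is $SL(U)$--invariant. Multiplication
by $[xy]$ is the Clebsch--Gordan map
\begin{gather*}
  \beta:S_{k-2}\otimes V_{n-1}\longrightarrow S_{k-1}\otimes V_n,\\
  f\otimes(u\otimes g)\longmapsto
  sf\otimes(u\otimes tg)-tf\otimes(u\otimes sg).
\end{gather*}
\end{itemize}

\section{Instanton bundles and linear monads}

\begin{sub}\label{1.1}
A {\bf $k$--instanton} is a vector bundle $\cE$ of rank $2n$ on $\PP$ with
Chern polynomial $(1-h^2)^{-k}$, such that each twist $\cE(d)$ with
$-2n-1\le d\le0$ has at most one non--zero cohomology group. It is
{\bf symplectic} if it carries a non--degenerate alternating form; then
$\cE\cong\cE^\vee$. It is {\bf special} if, after a linear change of
coordinates on $\PP$ and suitable identifications
\[
  (H^1\cE(-1))^\vee= S_{k-1},\qquad (H^1\cE)^\vee= S_{k-2}\otimes V_{n-1},
\]
the multiplication map $b:H^1\cE(-1)\otimes V^\vee\to H^1\cE$ is the transpose
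of $\beta$. For a special bundle we always assume that these choices have been
made.
\end{sub}

\begin{sub}\label{1.2}
By \cite[Corollary 1.4]{OS}, see also \cite[Proposition 2.4(iii)]{H}, every
$k$--instanton $\cE$ is the cohomology of a monad
\[
  \cM:\qquad A\otimes\cO(-1)\stackrel{a}{\longrightarrow}W\otimes\cO
  \stackrel{p}{\longrightarrow}B\otimes\cO(1)
\]
with $\dim A=\dim B=k$ and $\dim W=2n+2k$. This means that $a$ is a subbundle,
$p$ is surjective, $pa=0$ and $\cE=\Ker p/\im a$. (The references work over
$\mathbb C$. The statement is an application of Beilinson's spectral sequence,
with the same proof over $K$.) We place $\cM$ in degrees $-1,0,1$.
\end{sub}

\begin{lemma}\label{1.3}
Let $\cL$ be one of the complexes $\cM(-1)$, $\cM$, $\cM\otimes\cM$,
$\cM^\vee\otimes\cM$, and let $\cF$ be $\cE(-1)$, $\cE$, $\cE\otimes\cE$,
$\cE^\vee\otimes\cE$ respectively. Then $H^i\cF$ is naturally the $i$th
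cohomology of the complex of vector spaces $\Gamma\cL$.
\end{lemma}

\begin{proof}
Locally $\cM$ is the direct sum of $\cE$ and a split exact complex. So the
only cohomology sheaf of $\cL$ is $\cF$, in degree $0$, and $H^i\cF$ is the
hypercohomology of $\cL$. The terms of $\cL$ are sums of line bundles $\cO(d)$
with $d\ge-2$. These have no higher cohomology on $\PP$, so $\Gamma\cL$
computes the hypercohomology.
\end{proof}

\begin{sub}\label{1.4}
The first two cases of the lemma give $H^1\cE(-1)=B$ and an exact sequence
\[
  0\longrightarrow H^0\cE\longrightarrow W
  \stackrel{\Gamma p}{\longrightarrow}B\otimes V^\vee
  \stackrel{b}{\longrightarrow}H^1\cE\longrightarrow0,
\]
in which $b$ is the multiplication map by naturality. As
$h^1\cE-h^0\cE=2n(k-1)\ge0$ and one of $h^0\cE$, $h^1\cE$ is zero, we have
$H^0\cE=0$. We may therefore identify $W$ with $\Ker b$. Put
\[
  X=B^\vee\otimes V,\qquad Z=W^\perp=\im b^\vee\subset X.
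\]
If $\cE$ is special, then by definition
\begin{equation}\label{Z}
  X=S_{k-1}\otimes V_n,\qquad
  Z=\{\,f(x,y)\in X\ :\ [xy]\mbox{ divides }f\,\}.
\end{equation}
\end{sub}

\section{Representing $\Ext^2(\cE,\cE)$ by tensors}

Let $\tau$ be the involution of
$X\otimes X=B^\vee\otimes V\otimes B^\vee\otimes V$ which exchanges the two
factors $V$ and leaves the factors $B^\vee$ in place.

\begin{proposition}\label{2.1}
For every symplectic $k$--instanton $\cE$,
\begin{gather}
  \Ext^2(\cE,\cE)^\vee\cong\{\,F\in Z\otimes Z\ :\ \tau F=F\,\},
  \label{dual}\\
  \sum_{i=0}^2(-1)^i\dim\Ext^i(\cE,\cE)=k^2\binom{2n-1}{2}-8kn^2+4n^2.
  \label{chi}
\end{gather}
\end{proposition}

\begin{proof}
We have $\Ext^i(\cE,\cE)\cong H^i(\cE\otimes\cE)$. By Lemma \ref{1.3} these
spaces are the cohomology of $\Gamma(\cM\otimes\cM)$, which is the complex
$C^0\to C^1\to C^2$ with
\begin{align*}
  C^0&=(W\otimes W)\oplus(A\otimes B)\oplus(B\otimes A),\\
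  C^1&=(W\otimes X^\vee)\oplus(X^\vee\otimes W),\\
  C^2&=B\otimes B\otimes S^2V^\vee.
\end{align*}
Its Euler characteristic is
\[
  (2n+2k)^2+2k^2-2k(2n+2)(2n+2k)+k^2(n+1)(2n+3),
\]
which expands to the right--hand side of (\ref{chi}).

Let $\pi:X^\vee\otimes X^\vee\to C^2$ be the surjection which multiplies the
two linear forms. The differential $C^1\to C^2$ has components $p\otimes\id$
and $-\id\otimes p$. Since $\Gamma p$ is the inclusion $W\subset X^\vee$,
these are the restrictions of $\pi$ and $-\pi$ to the two summands. Hence
\[
  \Ext^2(\cE,\cE)\cong(X^\vee\otimes X^\vee)\big/
  \big(W\otimes X^\vee+X^\vee\otimes W+\Ker\pi\big).
\]
The annihilators of the three subspaces in $X\otimes X$ are $Z\otimes X$,
$X\otimes Z$ and the fixed space of $\tau$. The dual of the quotient is their
intersection, and this is (\ref{dual}).
\end{proof}

\begin{remark}\label{2.2}
{\rm For special $\cE$ the subspace $Z$ is $SL(U)$--stable, so (\ref{dual})
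makes $\Ext^2(\cE,\cE)$ a representation of $SL(U)$. This is the action meant
in \cite{OT}, where it is obtained from $H^2(\cN\otimes\cN)$ for the
equivariant bundle $\cN=\Ker p$. Indeed, deleting $A\otimes\cO(-1)$ from $\cM$
replaces $\cE$ by $\cN$ and does not change $C^1\to C^2$. No invariance of
$\cE$ itself is needed.}
\end{remark}

\section{Determination of $\Ext^2(\cE,\cE)$ and $\Hom(\cE,\cE)$}

Let $\cE$ be special. We use the variables $x,y$ in the first factor of
$X\otimes X$ and $x',y'$ in the second, and we write elements of $U\otimes U$
as $2\times2$ matrices. Then $X\otimes X$ is the space of matrices
$F=(F_{ij})$ of forms which have degree $k-1$ in each of $x,x'$ and degree $n$
in each of $y,y'$, and
\[
  (\tau F)_{ij}(x,y,x',y')=F_{ji}(x,y',x',y).
\]
The same formula defines $\tau$ in other degrees. In degrees $k-3$ and $n-2$,
the matrices fixed by $\tau$ are the elements of
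$S_{k-3}\otimes V_{n-2}\otimes S_{k-3}\otimes V_{n-2}$ which are symmetric in
the two factors $V_{n-2}$. We identify their space with
$S_{k-3}\otimes S_{k-3}\otimes S^2V_{n-2}$.

\begin{proposition}\label{3.1}
Multiplication by $\Delta=[xy]\,[x'y']\,[xy']\,[x'y]$ is an
$SL(U)$--isomorphism
\[
  S_{k-3}\otimes S_{k-3}\otimes S^2V_{n-2}\longrightarrow
  \{\,F\in Z\otimes Z\ :\ \tau F=F\,\}.
\]
\end{proposition}

\begin{proof}
By (\ref{Z}), a matrix $F\in X\otimes X$ lies in $Z\otimes Z$ exactly when its
entries are divisible by $[xy]\,[x'y']$. The form $\Delta$ is
$SL(U)$--invariant and has degree $2$ in each of $x,y,x',y'$. It is symmetric
in $y,y'$, so that $\tau(\Delta G)=\Delta\,\tau G$. Thus the map is well
defined, equivariant and injective.

Let $F\in Z\otimes Z$ with $\tau F=F$. The entries of $F$ are divisible by
$[xy]$ and $[x'y']$, so the entries of $\tau F=F$ are divisible by $[xy']$ and
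$[x'y]$. The four brackets are irreducible, being quadrics of rank $4$, and no
two of them are proportional. By unique factorization $F=\Delta G$, where $G$
has degree $k-3$ in $x,x'$ and degree $n-2$ in $y,y'$. (In particular $F=0$ if
one of these numbers is negative.) Cancelling $\Delta$ in $\tau F=F$ gives
$\tau G=G$.
\end{proof}

To pass from $\Ext^2$ to $\Ext^1$ we need to know that $\cE$ is simple. This
holds for all instanton bundles by \cite{AO1}. For completeness, here is a
direct proof for the special ones.

\begin{lemma}\label{3.2}
A special $k$--instanton satisfies $\Hom(\cE,\cE)=K$.
\end{lemma}

\begin{proof}
By the last case of Lemma \ref{1.3}, an endomorphism of $\cE$ is induced by an
endomorphism $(\theta_A,\theta_W,\theta_B)$ of $\cM$. Compatibility with $p$
says that $\theta_W$ is the restriction of $\theta_B\otimes\id$ to
$W\subset B\otimes V^\vee$. So it is enough to show that the endomorphism
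$\varphi=\theta_B^\vee$ of $S_{k-1}$ is a scalar, knowing that
$\varphi\otimes\id$ preserves $Z$.

Suppose that $f\in S_{k-1}$ vanishes at $c\in K^2\setminus\{0\}$, say
$f=[xc]\,g(x)$. Choose $v\in V_{n-1}$ with $v(c)\ne0$. The form
$[xy]\,g(x)\,v(y)$ lies in $Z$, so its image under $\varphi\otimes\id$ is
divisible by $[xy]$. As $\varphi$ acts on $x$ alone, the substitution $y=c$
shows that $[xc]$ divides $\varphi(f)\,v(c)$. Thus $\varphi(f)$ vanishes at
every zero of $f$, and each $f$ with $k-1$ distinct zeros on $\PP_1$ is an
eigenvector of $\varphi$. Such forms are dense in $S_{k-1}$, so one of the
finitely many eigenspaces is all of $S_{k-1}$.
\end{proof}

\section{Conclusions}

The theorem of Ottaviani and Trautmann now follows.

\begin{theorem}\label{4.1}
Let $\cE$ be a special symplectic $k$--instanton on $\PP_{2n+1}$. Then
\begin{itemize}
\item[(a)] $\Ext^2(\cE,\cE)\cong S_{k-3}^\vee\otimes S_{k-3}^\vee\otimes
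S^2V_{n-2}^\vee$ as representations of $SL(U)$,
\end{itemize}
and for $k\ge2$
\begin{itemize}
\item[(b)] $\dim\Ext^2(\cE,\cE)=(k-2)^2\binom{2n-1}{2}$,
\item[(c)] $\dim\Ext^1(\cE,\cE)=4k(3n-1)+(2n-5)(2n-1)$.
\end{itemize}
For $k=1$ these dimensions are $0$ and $2n^2+3n$ respectively.
\end{theorem}

\begin{proof}
Part (a) is (\ref{dual}) combined with Proposition \ref{3.1}. For $k\ge2$ we
have $\dim S_{k-3}=k-2$ and $\dim V_{n-2}=2n-2$, which gives (b). By
(\ref{chi}) and Lemma \ref{3.2},
\begin{align*}
  \dim\Ext^1(\cE,\cE)
  &=1+\big((k-2)^2-k^2\big)(2n^2-3n+1)+8kn^2-4n^2\\
  &=4k(3n-1)+4n^2-12n+5,
\end{align*}
which is (c). For $k=1$ the space in (a) is zero, and the same count gives
$1-(2n^2-3n+1)+8n^2-4n^2=2n^2+3n$.
\end{proof}

The last assertion shows that the condition $k\ge2$, which is tacit in
\cite{OT}, is necessary for (b) and (c) when $n\ge2$. For $n=1$ we have
$V_{n-2}=0$, and (a) contains the unobstructedness of special instanton
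bundles on $\PP_3$, due to Hirschowitz and Narasimhan \cite{HN}.

\begin{remark}\label{4.2}
{\rm The group $GL(U)$ acts on $\Delta$ through $\det^4$. So (a) becomes a
$GL(U)$--isomorphism once its right--hand side is tensored with
$(\Lambda^2U^\vee)^{\otimes4}$. In the present notation the map $\epsilon$ of
\cite[Section 3]{OT} is multiplication by $[xy']\,[x'y]$, and
$\beta\otimes\beta$ supplies the other two factors of $\Delta$. The
parametrization of the obstructions is thus the one found there, and the
second paragraph of the proof of Proposition \ref{3.1} replaces the
elimination which proved its surjectivity.}
\end{remark}

\begin{remark}\label{4.3}
{\rm Dionisi's refinement \cite{D} can be read off as well. The exchange of
the factors of $\cE\otimes\cE$ is induced by the exchange on $\cM\otimes\cM$
with the usual sign rule. On $C^2$ this is minus the exchange of the two
factors $B$, because $B\otimes\cO(1)$ has odd degree. Dually it sends $F$ to
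$-F(x',y,x,y')$. Since $\Delta$ is symmetric in $x,x'$, Proposition \ref{3.1}
gives
\begin{align*}
  (H^2S^2\cE)^\vee&\cong\Lambda^2S_{k-3}\otimes S^2V_{n-2},\\
  (H^2\Lambda^2\cE)^\vee&\cong S^2S_{k-3}\otimes S^2V_{n-2}.
\end{align*}}
\end{remark}

\end{document}
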